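\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\epsilon_a}
\newcommand{\ev}{\epsilon_x}
\newcommand{\tv}{\epsilon_t}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Hn}[1]{\|#1\|_{H^1}}
\newcommand{\LQ}{\mathcal L}

\title{A Short Proof of the Long-Time Dynamics of\\ KdV Solitary Waves over a Variable Bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\partial_t u=-\partial_x(\partial_x^2u+f(u)-b(t,x)u)$ with a general nonlinearity $f$ and a bounded, slowly varying coefficient $b$. Dejak and Sigal showed that a solution starting near a stable solitary wave stays $H^1$-close, for a long time, to a solitary wave whose centre and speed obey an effective law. We give a short proof of a slightly stronger form of their theorem. The speed is read off from the $L^2$ norm of the solution, the centre is defined by the effective law itself, and the error is bounded with one energy estimate and one test function.
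\end{abstract}

\section{Introduction}

This paper concerns solitary waves of the generalized Korteweg--de Vries equation over a variable bottom,
\begin{equation}\label{bKdV}
\partial_t u=-\partial_x\big(\partial_x^2u+f(u)-b(t,x)u\big).
\end{equation}
Here $f$ is a nonlinearity, such as $u^2$ or $u^3$, and the real coefficient $b$ is bounded and varies slowly. For $f(u)=u^2$ the equation models long waves in a shallow channel, and $b$ records the changes in depth; see \cite{DS}.

When $b=0$ there are travelling waves $Q_c(x-a-ct)$. Benjamin \cite{Be} and Bona \cite{Bo} proved their orbital stability for the KdV equation. For general $f$ they are stable when the $L^2$ norm of $Q_c$ has positive derivative in $c$; see Weinstein \cite{We}, Bona, Souganidis and Strauss \cite{BSS}, and Grillakis, Shatah and Strauss \cite{GSS}.

When $b\ne0$ one expects the wave to persist while its parameters drift. For nonlinear Schr\"odinger equations this was established in \cite{BJ,Ke,FGJS}, and for \eqref{bKdV} with general $f$ by Dejak and Sigal \cite{DS}. Longer times have been reached in special cases. Dejak and Jonsson \cite{DJ} assume $\int\partial_cQ_c\,dx=0$, which among powers singles out $u^3$. Holmer \cite{Ho} treats quadratic $f$ by means of a local virial estimate of Martel and Merle, a method recently carried over to gray solitons by Holmer and Malik \cite{HM}. Mu\~noz \cite{Mu} studies power nonlinearities with a slowly varying coefficient. These results do not cover the general nonlinearities of \cite{DS}, for which we know only the original proof.

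The usual way to fix $a$ and $c$ is to make the error symplectically orthogonal to the family of solitary waves. This requires pairing the error with a primitive of $\partial_cQ_c$, which in general is not in $L^2$. One-sided exponential weights give the pairing a meaning \cite{PW,HZ}, but not for arbitrary $H^1$ data. Dejak and Sigal regularize the symplectic form instead. They must then build a decomposition that depends on the regularization, analyse a Hessian whose lower bound degenerates, and follow its minimizer through the modulation equations.

In our approach the parameters are not fixed by orthogonality conditions. We define them so that the dynamical law holds from the start, and only the size of the error remains to be estimated. The primitive of $\partial_cQ_c$ appears once, cut off, as a time-independent test function. There are no modulation equations to solve, and the only spectral input is the classical coercivity of the Hessian, whose short proof is included.

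Several ingredients are borrowed. Our Lyapunov function is a variant of the one in \cite{DS}. That paper also splits the error into an approximate translation and a smaller remainder, with the same two sizes as here, and damps the primitive on the same length scale. Matching $L^2$ norms is familiar from stability theory \cite{We,BSS}, and comparison with a prescribed trajectory is the strategy of \cite{BJ,Ke}. Testing against a non-decaying primitive goes back to the instability proofs in \cite{BSS,MM}, and Farah, Holmer and Roudenko \cite{FHR} use a truncated one. What is new here is to use such a test function, in place of an orthogonality condition, to bound the distance from a prescribed centre.

The next section gives the hypotheses, the theorem and the plan of the proof. All functions are real. We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of $L^2(\R)$, and use the latter also for Sobolev duality.

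\section{Setting, Hypotheses, and the Main Result}

We work under the hypotheses of \cite[Section 2]{DS} and recall those that we use. The nonlinearity is $C^3$ with $f(0)=f'(0)=0$, and $F(z):=\int_0^zf$. The coefficient $b$ is twice differentiable, and for some $\av,\tv,\ev\in(0,1]$,
\begin{equation}\label{Hypb}
|\partial_t^n\partial_x^mb|\le\av\tv^n\ev^m\qquad(n\le1,\ n+m\le2).
\end{equation}
The free energy and the momentum are
\[
H(u):=\int\Big(\tfrac12u_x^2-F(u)\Big)dx,\qquad P(u):=\tfrac12\|u\|^2 .
\]
As in \cite{DS}, we assume that $u\in C([0,\infty),H^1)$ solves \eqref{bKdV} with $u(0)=u_0$ and obeys the balance laws
\begin{align}
\frac{d}{dt}P(u)&=\frac12\int b_xu^2\,dx,\label{BalP}\\
\frac{d}{dt}H(u)&=\int\Big[b_x\big(\tfrac32u_x^2+F(u)-uf(u)\big)+b_{xx}uu_x\Big]dx.\label{BalH}
\end{align}
For smooth decaying solutions these are integrations by parts. The second is the difference of the laws assumed in \cite{DS} for $H(u)+\frac12\int bu^2$ and for $\frac12\int bu^2$.

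Solitary wave profiles are critical points of $\Lambda_c:=H+cP$, that is, solutions of
\begin{equation}\label{Profile}
\Lambda_c'(Q)=-Q_{xx}+cQ-f(Q)=0.
\end{equation}
For $c$ in an open interval $I_0\subset(0,\infty)$ we assume the condition of Berestycki and Lions \cite{BL}: the function $F(z)-cz^2/2$ has a smallest positive zero, and $f(z)>cz$ at that zero. Then \eqref{Profile} has a unique positive, even, decaying solution $Q_c$, with $\partial_xQ_c<0$ for $x>0$. By the implicit function theorem on even functions, $c\mapsto Q_c$ is $C^2$ with values in $H^2$. Put
\[
\zeta_c:=\partial_cQ_c,\qquad \delta(c):=P(Q_c),\qquad \LQ:=\Lambda_c''(Q_c)=-\partial_x^2+c-f'(Q_c).
\]
We usually drop the index $c$ from $Q_c$ and $\zeta_c$. Differentiating \eqref{Profile} and the definition of $\delta$ gives
\begin{equation}\label{Kernel}
\LQ Q_x=0,\qquad \LQ\zeta=-Q,\qquad \ip{Q}{\zeta}=\delta'(c).
\end{equation}
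The maximum principle, applied to \eqref{Profile} and \eqref{Kernel} for large $|x|$, shows that $Q$, $Q_x$, $Q_{xx}$ and $\zeta$ decay exponentially, locally uniformly in $c$.

\begin{thm}\label{Main}
Assume the above, and let $\delta'>0$ on a compact set $I\subset I_0$. There is a constant $\kappa\in(0,1)$, depending only on $f$ and $I$, with the following property. Let $0<s\le\frac12$, put $\eta:=(\av\ev)^s$, and suppose that
\[
\eta\le\kappa^2\qquad\text{and}\qquad\inf_{c\in I,\ a\in\R}\Hn{u_0-Q_c(\cdot-a)}\le\eta^{3/2}.
\]
Then there are $C^1$ functions $a(t)$ and $c(t)$ such that, for $0\le t\le T:=\kappa(\tv+\ev+\eta)^{-1}$,
\[
\Hn{u(t)-Q_{c(t)}(\cdot-a(t))}\le\eta,\qquad \dot a=c-b(t,a),\qquad \dot c=O(\av\ev).
\]
The implied constant depends only on $f$ and $I$.
\end{thm}

The main theorem of Dejak and Sigal \cite[Theorem 2]{DS} takes $s<\frac12$ and an initial distance $\ll\eta^2$. It gives an error $O(\eta)$ on a time interval of the same form, and the equations $\dot a=c-b(t,a)$, $\dot c=0$ up to $O(\eta^2+\av\ev^2)$, on the assumption that $c(t)$ stays in $I$. Since $\av\ev\le\eta^2\le\eta^{3/2}$, it is contained in Theorem \ref{Main}. We need no assumption on $c(t)$, which stays within $O(\eta)$ of $I$. Only the product $\av\ev$ has to be small.

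\begin{proof}[Outline of Proof and Paper Organization]
\renewcommand{\qedsymbol}{}
In Section \ref{S:Param} we define $c$ by $\delta(c)=P(u)$ and $a$ by $\dot a=c-b(t,a)$, and split the fluctuation as $\xi=yQ_x+w$ with $w\perp Q_x$. Section \ref{S:Coer} contains the coercivity of $\LQ$ and Section \ref{S:Evol} the equation for $\xi$. We then suppose that $\Hn{\xi}\le\eta$ up to some time and improve this bound. A Lyapunov function gives $\Hn{w}=O(\eta^{3/2})$ in Section \ref{S:Lyap}. A test function gives $y=O(\kappa^{1/2}\eta)$ in Section \ref{S:Trans}, and for small $\kappa$ the theorem follows by continuity.
\end{proof}

\section{Choice of the Parameters $a$ and $c$}\label{S:Param}

Fix $r>0$ so that $J:=\{c:\operatorname{dist}(c,I)\le r\}$ lies in $I_0$ and $\delta'>0$ on $J$. From now on, constants in $\lesssim$ and $O(\cdot)$ depend only on $f$ and $J$. In particular they do not depend on $\kappa$, which we take small. With $\eps:=\av\ev$, the hypotheses of the theorem give
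\begin{equation}\label{Scales}
\eps\le\eta^2,\qquad\eta\le\kappa^2,\qquad T\le\kappa/\eta .
\end{equation}
Choose $c_*\in I$ and $a_*\in\R$ with $\Hn{u_0-Q_{c_*}(\cdot-a_*)}\le2\eta^{3/2}$.

\begin{lemma}\label{L:Speed}
There is a $C^1$ function $c:[0,T]\to J$ with $\delta(c(t))=P(u(t))$. It satisfies
\[
|\dot c|\lesssim\eps,\qquad|c(0)-c_*|\lesssim\eta^{3/2},\qquad|c(t)-c_*|\lesssim\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{BalP}, $P(u)$ is $C^1$ and $|\frac{d}{dt}P(u)|\le\eps P(u)$. Since $\eps T\le\eta$, on $[0,T]$ we have
\[
|P(u(t))-\delta(c_*)|\lesssim\eta^{3/2}+\eps t\lesssim\eta .
\]
It remains to invert $\delta$ on $[c_*-r,c_*+r]$, where $\delta'\gtrsim1$.
\end{proof}

Let $a(t)$ be the solution of
\begin{equation}\label{Centre}
\dot a=c(t)-b(t,a),\qquad a(0)=a_* .
\end{equation}
It exists on $[0,T]$ because $b$ is Lipschitz, and $|\dot a|\lesssim1$. The two equations of Theorem \ref{Main} now hold. What is left is to bound the fluctuation $\xi$, which we define in the moving frame by
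\[
v(t,x):=u(t,x+a(t))=Q(x)+\xi(t,x),\qquad Q=Q_{c(t)} .
\]
It is continuous in $t$ with values in $H^1$. Lemma \ref{L:Speed} and the identity $P(Q+\xi)=P(Q)$ give
\begin{equation}\label{Mass}
\Hn{\xi(0)}\lesssim\eta^{3/2},\qquad\ip{\xi}{Q}=-\tfrac12\|\xi\|^2 .
\end{equation}
At each time we write $\xi=yQ_x+w$, with $y\in\R$ and $w\perp Q_x$. Because $\LQ Q_x=0$ and $Q_x\perp Q$,
\begin{equation}\label{Split}
\LQ\xi=\LQ w,\qquad\ip{\LQ\xi}{\xi}=\ip{\LQ w}{w},\qquad\ip{w}{Q}=\ip{\xi}{Q}.
\end{equation}

\section{Coercivity of the Hessian $\LQ$}\label{S:Coer}

The following bound is classical; see \cite{We,BSS,GSS}.

\begin{lemma}\label{L:Coer}
If $c\in J$ and $w\in H^1$ is orthogonal to $Q_x$, then
\[
\Hn{w}^2\lesssim\ip{\LQ w}{w}+\frac{2}{\delta'(c)}\ip{w}{Q}^2 .
\]
\end{lemma}

\begin{proof}
The essential spectrum of $\LQ$ is $[c,\infty)$, and the null vector $Q_x$ has exactly one zero. By Sturm's oscillation theorem, $0$ is the second eigenvalue, and it is simple. Let $\chi$ be the ground state. Then $\ip{\LQ p}{p}\ge\nu\|p\|^2$ for $p\perp\chi,Q_x$, where $\nu>0$ is the third min-max value. This value is continuous in $c$, so $\nu\gtrsim1$ on $J$.

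The function $\zeta$ is even, hence orthogonal to $Q_x$. Since $\ip{\LQ\zeta}{\zeta}=-\delta'(c)<0$, it is not orthogonal to $\chi$. We can therefore write $w=p+\lambda\zeta$ with $p\perp\chi,Q_x$, and \eqref{Kernel} gives
\[
\nu\|p\|^2\le\ip{\LQ p}{p}=\ip{\LQ w}{w}+2\lambda\ip{w}{Q}-\delta'(c)\lambda^2
\le\ip{\LQ w}{w}+\frac{2}{\delta'(c)}\ip{w}{Q}^2-\frac{\delta'(c)}{2}\lambda^2 .
\]
This bounds $\|p\|^2+\lambda^2$, and hence $\|w\|^2$, as claimed. Finally, $\|w_x\|^2\le\ip{\LQ w}{w}+O(\|w\|^2)$.
\end{proof}

\section{Evolution of the Fluctuation $\xi$}\label{S:Evol}

Put $\beta(t,x):=b(t,x+a(t))-b(t,a(t))$. This function is bounded, and by \eqref{Hypb} and $|\dot a|\lesssim1$,
\begin{equation}\label{Beta}
|\beta|\le\eps|x|,\qquad|\beta_x|,\,|\beta_{xx}|\le\eps,\qquad|\beta_t|\lesssim\eps(\tv+\ev)|x| .
\end{equation}
Equations \eqref{bKdV} and \eqref{Centre} give $v_t=\partial_x(\Lambda_c'(v)+\beta v)$ in $C([0,T],H^{-2})$. By \eqref{Profile},
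\[
\Lambda_c'(v)=\LQ\xi+N,\qquad N:=-\big(f(Q+\xi)-f(Q)-f'(Q)\xi\big).
\]
Hence, if $\phi\in C^1([0,T],L^2)$ is bounded with values in $H^2$,
\begin{equation}\label{Weak}
\frac{d}{dt}\ip{\xi}{\phi}=\ip{\xi}{\phi_t}-\dot c\,\ip{\zeta}{\phi}-\ip{\LQ\xi+N+\beta v}{\phi_x}.
\end{equation}
We shall use this identity twice. When $\Hn{\xi}\le1$, Taylor's formula and the embedding $H^1\subset L^\infty$ give
\begin{equation}\label{Taylor}
\|N\|\lesssim\Hn{\xi}^2,\qquad\Lambda_c(v)-\Lambda_c(Q)=\tfrac12\ip{\LQ\xi}{\xi}+O(\Hn{\xi}^3).
\end{equation}

\section{The Corrected Lyapunov Function}\label{S:Lyap}

The two remaining propositions concern an interval $[0,T_1]\subset[0,T]$ on which
\begin{equation}\label{Boot}
\Hn{\xi(t)}\le\eta .
\end{equation}
Define
\[
M(t):=\Lambda_c(v)-\Lambda_c(Q)+\ip{\xi}{\beta Q}.
\]
The last term is there to cancel the main linear term in the derivative of the first two.

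\begin{prop}\label{P:w}
If \eqref{Boot} holds on $[0,T_1]$, then $\Hn{w}\lesssim\eta^{3/2}$ on $[0,T_1]$.
\end{prop}

\begin{proof}
When we differentiate $\Lambda_c(v)-\Lambda_c(Q)$, the terms containing $\dot c$ vanish, because $P(v)=P(Q)$ and $\Lambda_c'(Q)=0$. By \eqref{BalP} and \eqref{BalH} the derivative is therefore $G(v)$, where
\[
G(g):=\int\Big[\beta_x\big(\tfrac32g_x^2+\tfrac c2g^2+F(g)-gf(g)\big)+\beta_{xx}gg_x\Big]dx .
\]
For $g\in H^2$, integration by parts shows that $G(g)=\ip{\Lambda_c'(g)}{(\beta g)_x}$. As $\Lambda_c'(Q)=0$, it follows that $G(Q)=0$ and that the differential of $G$ at $Q$ is $g\mapsto\ip{\LQ g}{(\beta Q)_x}$, first on $H^2$ and then by density on $H^1$. The defining formula for $G$, together with \eqref{Beta}, shows that its second differential is $O(\eps)$ on bounded subsets of $H^1$. Thus
\begin{equation}\label{First}
\frac{d}{dt}\big[\Lambda_c(v)-\Lambda_c(Q)\big]=\ip{\LQ\xi}{(\beta Q)_x}+O(\eps\eta^2).
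\end{equation}

Next take $\phi=\beta Q$ in \eqref{Weak}, so that $\phi_t=\beta_tQ+\dot c\beta\zeta$. By \eqref{Beta} and the decay of the profiles,
\[
\|\phi\|_{H^2}\lesssim\eps,\qquad\|\beta\phi_x\|\lesssim\eps^2,\qquad\|\phi_t\|\lesssim\eps(\tv+\ev)+\eps^2 .
\]
With $|\dot c|\lesssim\eps$ and \eqref{Taylor}, this gives
\begin{equation}\label{Second}
\frac{d}{dt}\ip{\xi}{\beta Q}=-\ip{\LQ\xi}{(\beta Q)_x}+O\big(\eps(\tv+\ev)\eta+\eps\eta^2+\eps^2\big).
\end{equation}
Adding \eqref{First} and \eqref{Second} and using $\eps\le\eta^2$, we find
\[
|\dot M|\lesssim\eta^3(\tv+\ev+\eta)\le\eta^3/T,\qquad\text{so}\qquad|M(t)-M(0)|\lesssim\eta^3 .
\]

On the other hand, $|\ip{\xi}{\beta Q}|\lesssim\eps\eta\le\eta^3$, so \eqref{Taylor} gives $M=\frac12\ip{\LQ\xi}{\xi}+O(\eta^3)$. In particular $M(0)=O(\eta^3)$ by \eqref{Mass}. In view of \eqref{Split} and \eqref{Mass}, we have shown that $\ip{\LQ w}{w}=O(\eta^3)$ and $\ip{w}{Q}=O(\eta^2)$. Lemma \ref{L:Coer} now gives $\Hn{w}^2\lesssim\eta^3$.
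\end{proof}

\section{Bound on the Translation Component and Proof of the Main Theorem}\label{S:Trans}

It remains to estimate $y$, which the Hessian does not see. We test $\xi$ against a primitive of $\zeta$ that returns to zero over a distance $R$. The size of this function costs $R^{1/2}\Hn{w}$, and its failure to be an exact primitive costs $TR^{-1/2}\Hn{w}$. We therefore take $R$ equal to the upper bound for $T$ in \eqref{Scales}.

\begin{prop}\label{P:y}
If \eqref{Boot} holds on $[0,T_1]$, then $|y|\lesssim\kappa^{1/2}\eta$ on $[0,T_1]$.
\end{prop}

\begin{proof}
Put $R:=\kappa/\eta$, so that $R\ge T$ and $R\ge1/\kappa$. With $\zeta_*:=\zeta_{c_*}$, define
\[
\psi(x):=\int_{x/R}^x\zeta_*(z)\,dz=\int_{1/R}^1x\,\zeta_*(\theta x)\,d\theta,\qquad\text{so that}\qquad
\psi_x(x)=\zeta_*(x)-\frac1R\,\zeta_*\Big(\frac xR\Big).
\]
The function $\psi$ is odd and independent of time. It satisfies
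\begin{equation}\label{Psi}
\|\psi\|+\|x\psi_x\|\lesssim R^{1/2},\qquad\Hn{\psi_x-\zeta}\lesssim R^{-1/2}.
\end{equation}
Indeed, Minkowski's inequality gives $\|\psi\|\le\|x\zeta_*\|\int_{1/R}^1\theta^{-3/2}\,d\theta\lesssim R^{1/2}$. The other two bounds follow from the formula for $\psi_x$ by scaling, since $\Hn{\zeta_*-\zeta}\lesssim|c-c_*|\lesssim\eta\le R^{-1/2}$.

Take $\phi=\psi$ in \eqref{Weak}. The first two terms on the right vanish, the second by parity. For the other three we use \eqref{Kernel}, \eqref{Mass}, \eqref{Split}, \eqref{Beta}, \eqref{Taylor}, \eqref{Psi} and Proposition \ref{P:w}:
\begin{align*}
\ip{\LQ\xi}{\psi_x}&=-\ip{\xi}{Q}+\ip{\LQ w}{\psi_x-\zeta}=O\big(\eta^2+\eta^{3/2}R^{-1/2}\big),\\
|\ip{N}{\psi_x}|&\lesssim\eta^2,\\
|\ip{\beta v}{\psi_x}|&\le\eps\big(\|xQ\|\,\|\psi_x\|+\|\xi\|\,\|x\psi_x\|\big)\lesssim\eps\big(1+\eta R^{1/2}\big)\lesssim\eta^2 .
\end{align*}
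We integrate over a time at most $R$ and use $\|\xi(0)\|\lesssim\eta^{3/2}$. Since $R\eta^2=\kappa\eta$ and $R^{1/2}\eta^{3/2}=\kappa^{1/2}\eta$,
\[
|\ip{\xi(t)}{\psi}|\lesssim R^{1/2}\eta^{3/2}+R\big(\eta^2+\eta^{3/2}R^{-1/2}\big)\lesssim\kappa^{1/2}\eta .
\]
Also $|\ip{w}{\psi}|\lesssim R^{1/2}\eta^{3/2}=\kappa^{1/2}\eta$. As $yQ_x=\xi-w$, we conclude that $|y\ip{Q_x}{\psi}|\lesssim\kappa^{1/2}\eta$. Finally,
\[
-\ip{Q_x}{\psi}=\ip{Q}{\psi_x}=\delta'(c)+O(R^{-1/2}),
\]
which is bounded below for small $\kappa$, because $R^{-1/2}\le\kappa^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Lemma \ref{L:Speed} and \eqref{Centre} give the equations for $\dot c$ and $\dot a$. By \eqref{Mass} and \eqref{Scales}, $\Hn{\xi(0)}\lesssim\kappa\eta$, so for small $\kappa$ there is a largest $T_1\in(0,T]$ such that \eqref{Boot} holds on $[0,T_1]$. On this interval, Propositions \ref{P:w} and \ref{P:y} give
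\[
\Hn{\xi}\le|y|\,\Hn{Q_x}+\Hn{w}\le C\kappa^{1/2}\eta,
\]
where $C$ depends only on $f$ and $J$. Fix $\kappa$ so small that, in addition to the earlier requirements, $C\kappa^{1/2}\le\frac12$. Then $\Hn{\xi(T_1)}\le\eta/2$, and the continuity of $\xi$ in $H^1$ forces $T_1=T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be}
T.~B. Benjamin.
The stability of solitary waves.
\emph{Proc. Roy. Soc. London Ser. A}, 328:153--183, 1972.

\bibitem{BL}
H.~Berestycki and P.-L. Lions.
Nonlinear scalar field equations. I. Existence of a ground state.
\emph{Arch. Rational Mech. Anal.}, 82:313--345, 1983.

\bibitem{Bo}
J.~L. Bona.
On the stability theory of solitary waves.
\emph{Proc. Roy. Soc. London Ser. A}, 344:363--374, 1975.

\bibitem{BSS}
J.~L. Bona, P.~E. Souganidis, and W.~A. Strauss.
Stability and instability of solitary waves of Korteweg--de Vries type.
\emph{Proc. Roy. Soc. London Ser. A}, 411:395--412, 1987.

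\bibitem{BJ}
J.~C. Bronski and R.~L. Jerrard.
Soliton dynamics in a potential.
\emph{Math. Res. Lett.}, 7:329--342, 2000.

\bibitem{DJ}
S.~I. Dejak and B.~L.~G. Jonsson.
Long-time dynamics of variable coefficient modified Korteweg--de Vries solitary waves.
\emph{J. Math. Phys.}, 47, 2006. arXiv:math-ph/0503016.

\bibitem{DS}
S.~I. Dejak and I.~M. Sigal.
Long-time dynamics of KdV solitary waves over a variable bottom.
\emph{Comm. Pure Appl. Math.}, 59:869--905, 2006. Numbering as in arXiv:math-ph/0411059.

\bibitem{FHR}
L.~G. Farah, J.~Holmer, and S.~Roudenko.
Instability of solitons -- revisited, I: the critical generalized KdV equation.
arXiv:1711.03187, 2017.

\bibitem{FGJS}
J.~Fr\"ohlich, S.~Gustafson, B.~L.~G. Jonsson, and I.~M. Sigal.
Solitary wave dynamics in an external potential.
\emph{Comm. Math. Phys.}, 250:613--642, 2004.

\bibitem{GSS}
M.~Grillakis, J.~Shatah, and W.~Strauss.
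Stability theory of solitary waves in the presence of symmetry. I.
\emph{J. Funct. Anal.}, 74:160--197, 1987.

\bibitem{Ho}
J.~Holmer.
Dynamics of KdV solitons in the presence of a slowly varying potential.
\emph{Int. Math. Res. Not.}, 2011. arXiv:1001.1583.

\bibitem{HM}
J.~Holmer and N.~Malik.
Effective dynamics of gray solitons in a slowly varying momentum field.
arXiv:2611.40193, 2026.

\bibitem{HZ}
J.~Holmer and K.~Z. Zhang.
A closed speed--position SDE for KdV solitons under multiplicative noise.
arXiv:2611.37818, 2026.

\bibitem{Ke}
S.~Keraani.
Semiclassical limit of a class of Schr\"odinger equations with potential.
\emph{Comm. Partial Differential Equations}, 27:693--704, 2002.

\bibitem{MM}
Y.~Martel and F.~Merle.
Instability of solitons for the critical generalized Korteweg--de Vries equation.
\emph{Geom. Funct. Anal.}, 11:74--123, 2001.

\bibitem{Mu}
C.~Mu\~noz.
Soliton dynamics for generalized KdV equations in a slowly varying medium.
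\emph{Anal. PDE}, 4(4), 2011. arXiv:0912.4725.

\bibitem{PW}
R.~L. Pego and M.~I. Weinstein.
Asymptotic stability of solitary waves.
\emph{Comm. Math. Phys.}, 164:305--349, 1994.

\bibitem{We}
M.~I. Weinstein.
Lyapunov stability of ground states of nonlinear dispersive evolution equations.
\emph{Comm. Pure Appl. Math.}, 39:51--67, 1986.

\end{thebibliography}

\end{document}
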